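# The Decidability Boundary for Global Safety in Synthesis of Distributed Systems with Causal Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petri games model the synthesis of asynchronous distributed systems whose components exchange their entire causal past when they synchronize. Finkbeiner, Gieseking, Hecking-Harbusch, and Olderog proved that Petri games with bad markings are decidable for a bounded number of system players and one environment player. They left open the case of several players on both sides.

We settle this case for all numbers of players. First, we prove decidability for a bounded number of system players and *two* environment players. Second, we prove decidability for two system players and three environment players. Third, we prove undecidability for three system and three environment players, and for two system and four environment players. Hence, games with at most $n_S$ system players and at most $n_E$ environment players are undecidable exactly when $n_S\ge2$, $n_E\ge3$, and $n_S+n_E\ge6$. If players may change sides, five players in total suffice for undecidability. This closes the known gap between four and six players.

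## 1 Introduction

The *synthesis problem* asks whether a specification has an implementation. In a *distributed system*, each component must be implemented using only the information available to it. With *causal memory*, this information is the causal past of the component. *Petri games* [16] express this setting in Petri nets. Tokens are players, and the place of a token determines whether it belongs to the *system* or to the *environment*. A set of *bad markings* specifies a global safety property, such as mutual exclusion.

Finkbeiner, Gieseking, Hecking-Harbusch, and Olderog [14] showed that bounded Petri games with bad markings and one environment player are decidable in 2-EXPTIME. Their reduction delays the environment player until the system players have progressed as far as possible. This does not work for two environment players: in whichever order their moves are simulated, some system player may be given information that it does not have.

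We determine the decidability of these games for every bound $n_S$ on the number of system players and every bound $n_E$ on the number of environment players. The bold entries are settled in this paper.

| | $n_E\le1$ | $n_E=2$ | $n_E=3$ | $n_E\ge4$ |
|---|---|---|---|---|
| $n_S\le1$ | decidable [14] | decidable [15] | decidable [15] | decidable [15] |
| $n_S=2$ | decidable [14] | decidable [20] | **decidable** | **undecidable** |
| $n_S\ge3$ | decidable [14] | **decidable** | **undecidable** | **undecidable** |

In the first part of the paper, we prove the decidability results. They allow players to be created, removed, and moved to the other side, and they place no restriction on communication. For two environment players, we cut a strategy into infinite pieces in which only one of them moves. We show that each piece has a summary of bounded size. For two system and three environment players, we condense strategies into graphs of bounded tree-width. We prove no complexity bounds, so the bound of [14] for one environment player is not superseded.

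In the second part, we prove the undecidability results. They hold already for the local winning condition of *bad places*. The table therefore also answers the question of Finkbeiner and Olderog [16] whether games with more than one environment token are decidable.

**Related Work.** Games with one environment player and bad places are EXPTIME-complete [16], as are games with one system player and bad markings [15]. Gimbert proved that control games on asynchronous automata are decidable for four processes [18] and undecidable for six [19]. The latter result transfers to Petri games whose players change sides [8]. Hannibal [20] proved that Petri games are decidable for at most four players and undecidable for six. These bounds concern the total number of players. Adsul and Jain [1] obtain decidability for one decision-making process and undecidability for two, in a model where a scheduler resolves conflicts at all processes.

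Our proofs use several existing ideas. Commitment sets come from [16], and our choice games resemble the games of [1]. Monadic second-order logic was applied to causal memory in [21], and local behavior is replaced by summaries in [22]. Reducing knowledge by homomorphisms appears in [7], and decomposing configuration graphs by levels in [10]. Enforcing a coloring through concurrent decisions is due to Gimbert [19]. For two synchronous processes with lossy links, Bollig et al. [9] recently showed that synthesis is decidable exactly when consensus can be solved repeatedly in bounded time. Their model differs from ours, but Sections 6 and 7 follow a similar pattern.

## 2 Motivating Example

Two railway stations share a single track. At each station, an environment player announces trains and a system player operates a signal. Further system players act as messengers between the stations. A marking is bad if both signals are green. One environment token cannot model both stations, because it would carry the history of each station to the other.

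Suppose that the first station has sent a messenger and the second is able to receive it. The first station cannot take the messenger back. Otherwise, some marking would enable both its delivery and its recall, which is forbidden because system players are deterministic. As the net is bounded, a station can send only boundedly many messengers while the other station is idle. This is why two environment players are decidable.

With three stations, two of them can exchange messages forever while a decision of the third remains unknown to them. This situation can be nested, and Section 7 uses it to encode tilings.

## 3 Petri Nets

We use the standard notions of Petri nets, occurrence nets, and branching processes as in [14]. Transitions have nonempty preconditions. Places and transitions of occurrence nets are called *conditions* and *events*.

We write $[x]$ for the set of events $e\le x$, and $[Z]$ for the union of $[x]$ over $x\in Z$. A *configuration* is a causally closed, conflict-free set of events. Two configurations are *compatible* if their union is a configuration. A *cut* is the marking $\mathrm{cut}(D)$ reached by a finite configuration $D$. A *co-set* is a set of pairwise concurrent conditions. Every finite co-set $Z$ is contained in $\mathrm{cut}([Z])$.

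**Fact 1** (Rabin [23], Courcelle [11]). *Given $k$ and a sentence of monadic second-order logic (MSO) over vertex-labeled directed graphs, it is decidable whether the sentence has a countable model of tree-width at most $k$.*

Being an occurrence net with bounded pre- and postconditions of events is MSO-definable, as are causality and concurrency. So is the property that all cuts belong to a given finite set of markings of size at most $N$. Indeed, a minimal configuration violating this property has at most $N$ maximal events, and one can quantify over these.

## 4 Petri Games and Choice Games

A *Petri game* consists of a finite bounded net, a partition of its places into system and environment places, and a set of bad markings. A *strategy* is a branching process of the net, with labeling $\lambda$, that has two properties.

* *Justified refusal.* If a co-set $Z$ is labeled by $\mathit{pre}(t)$ and no event labeled $t$ has precondition $Z$, then $t\notin\lambda[\mathit{post}(m)]$ for some system condition $m\in Z$.
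* *Determinism.* No cut enables two events that share a system condition.

A strategy is *deadlock-avoiding* if each cut that enables no event corresponds to a marking that enables no transition. It is *winning* if, in addition, no cut corresponds to a bad marking. A game has *at most $n_S$ system players* if no reachable marking has more than $n_S$ tokens on system places, and likewise for environment players.

We use a normal form in which all decisions are stored in the tokens. A *choice game* consists of:

* a finite set of *labels*, partitioned into system and environment labels;
* a finite set of *actions* $t$, each with a nonempty multiset $\mathit{pre}(t)$ of labels and a nonempty finite set of *outcomes*, which are multisets of labels;
* an initial marking, consisting of one environment token $\iota$;
* a finite set of *safe* markings, which contains $\{\iota\}$.

An *instance* is a pair $(t,Z)$, where $Z$ is a set of tokens labeled by $\mathit{pre}(t)$. We require that two distinct instances in a safe marking never share a system token. The maximal size of a safe marking is denoted by $N$.

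A *strategy* is a labeled occurrence net with initial cut $\{\iota\}$ whose events are exactly the instances $(t,Z)$ with $Z$ a co-set. The postcondition of each event is labeled by an outcome of its action. The strategy is *winning* if all its cuts are safe.

**Lemma 2** (From Petri games to choice games). *For every Petri game, one can construct a choice game that has a winning strategy iff the Petri game has one.*

*Proof.* The labels are $\iota$ and the pairs $(p,T)$, where $T\subseteq\mathit{post}(p)$ for system places and $T=\mathit{post}(p)$ for environment places. An action is a transition $t$ with a decoration of $\mathit{pre}(t)$ by sets $T$ containing $t$. Its outcomes are all decorations of $\mathit{post}(t)$. A start action consumes $\iota$ and produces any decoration of the initial marking. A decorated reachable marking is safe if it is not bad, no two instances in it share a system token, and it enables an action whenever the underlying marking enables a transition.

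Given a strategy of the Petri game, decorate each system condition $m$ with $\lambda[\mathit{post}(m)]$. By justified refusal, the events are then exactly the instances. Conversely, erasing the decorations from a strategy of the choice game gives a branching process with justified refusal. In both directions, safety expresses the remaining requirements. ∎

A *partial strategy* is a labeled occurrence net with an arbitrary initial cut in which all cuts are safe and the events are distinct instances, each producing an outcome.

**Lemma 3** (Conflicts). *If two finite configurations of a partial strategy are incompatible, then they consume some environment condition by different events.*

*Proof.* Choose distinct events $e$ and $e'$, one from each configuration, with intersecting preconditions and with $[e]\cup[e']$ as small as possible. Then $([e]\cup[e'])\setminus\{e,e'\}$ is a configuration whose cut enables both events. This cut is safe, so they share no system condition. ∎

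## 5 Decidability in Petri Games with Two Environment Players

Fix a choice game whose safe markings have at most two environment tokens. We show that a winning strategy exists iff there is a finite certificate of a checkable form.

We first give the environment players identities. This is immediate if they are never created or removed. The general case is proved in Appendix A.

**Lemma 4** (Tags). *The environment conditions of a winning strategy can be tagged with $a$ and $b$ such that concurrent ones have different tags.*

We add tags to the environment labels, with tag $a$ for $\iota$. Actions accept and produce all taggings. Safe markings must have at most one $a$-token and at most one $b$-token. By Lemma 4, this does not change the winner. An *$a$-event* is an event that consumes an $a$-token, and likewise for $b$.

### 5.1 Positions and Weak Homomorphisms

When player $a$ moves, some decisions are already fixed, namely those that do not depend on this move. A position records them.

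A *position* $K$ is a set of labeled *vertices* with a family of finite subsets, called *facets*. Each facet is a safe marking. *Tokens* and *moves* over $K$ are terms, defined inductively:

* Every vertex is a token.
* Every instance $(t,Z)$, with $Z$ a set of tokens, is a move.
* For every move and every outcome of its action, there is one new token for each element of the outcome, counted with multiplicity.

The *history* of a move is the set of moves occurring in this term, including itself. Its *root* is the set of vertices occurring in it.

A *rule* $\varphi$ assigns an outcome to every move. A *$\varphi$-run* starts in a facet and fires moves with the outcomes given by $\varphi$. Each of its moves must consume the $a$-vertex of the facet or a token produced earlier in the run. Thus the first move is in the history of all the others. The position is *$n$-winning* if, for some rule, all runs of length at most $n$ end in safe markings.

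Let $K_0$ be the position with the single facet $\{\iota\}$. By König's lemma, the game has a winning strategy iff $K_0$ is $n$-winning for all $n$.

Let $Z$ be a subset of a facet that contains an $a$-vertex. We call $Z$ *blocked* if some facet containing $Z$ enables an instance $(t,Y)$ such that $Y\cap Z$ is nonempty and consists of system vertices. Otherwise, $Z$ is *free*.

A *homomorphism* $Q\to K$ is a label-preserving map on vertices that maps each facet bijectively onto a facet. A *weak homomorphism* $Q\rightsquigarrow K$ consists of a label-preserving bijection $h_q$ from each facet $q$ of $Q$ onto some facet of $K$, subject to the following condition:

> If $Y\subseteq q\cap q'$ contains an $a$-vertex and both $h_q(Y)$ and $h_{q'}(Y)$ are free, then $h_q$ and $h_{q'}$ agree on $Y$.

Every homomorphism is a weak homomorphism.

**Lemma 5** (Weak homomorphisms). *If $Q\rightsquigarrow K$ and $K$ is $n$-winning, then $Q$ is $n$-winning.*

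*Proof.* Let $\varphi$ witness that $K$ is $n$-winning. We claim that every move $e$ in a $\varphi$-run of length at most $n$ has a free root $Z$. Suppose that $Z$ is blocked by an instance $(t,Y)$ in a facet $w$. The history of $e$ is a $\varphi$-run from $w$ that consumes exactly the vertices in $Z$. Let $f$ be its first move that consumes a vertex of $Y$. Just before $f$, the distinct instances $f$ and $(t,Y)$ are enabled and share a system token. This marking is not safe, a contradiction.

For a move $e$ over $Q$, put $\psi(e)=\varphi(h_q(e))$, where $q$ is any facet that contains the root of $e$ and maps it to a free set. The value does not depend on $q$. If there is no such facet, choose $\psi(e)$ arbitrarily.

By induction on the length, $h_q$ maps every $\psi$-run from $q$ of length at most $n$ to a $\varphi$-run. Indeed, the image of the next move $e$ extends the $\varphi$-run, so its root is free by the claim, and therefore $\psi(e)=\varphi(h_q(e))$. ∎

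### 5.2 Slices

A *slice* is a partial strategy $R$ without $a$-events. Its conditions and cuts form a position $K(R)$.

No two $b$-events are concurrent. Hence the $b$-events of $R$, together with an added root, form a tree under causality. We call its elements *stages*. For a finite configuration $D$, let $x(D)$ be its last $b$-event, or the root if there is none. Write $x(m)=x([m])$ and $x(Z)=x([Z])$. If $\mathrm{cut}(D)$ contains a $b$-condition $m$, then $x(m)=x(D)$, because a $b$-event of $D\setminus[m]$ would consume a $b$-condition concurrent with $m$.

For a stage $c$, let $D(c)$ be the union of all finite configurations $D$ with $x(D)=c$. By Lemma 3, $D(c)$ is a possibly infinite configuration, and $c\le c'$ implies $D(c)\subseteq D(c')$. Let $F(c)$ be the set of conditions that are initial or produced in $D(c)$, and not consumed in $D(c)$. It is a co-set, so $|F(c)|\le N$. These sets play the role of the mcuts of [14, 16].

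The next lemma is proved in Appendix A.

**Lemma 6** (Structure of slices). *Every slice has tree-width at most $3N$. Its conditions can be given indices from a set of size $N(N+1)$ such that concurrent conditions have different indices.*

We can now make the observation of Section 2 precise.

**Lemma 7** (Free sets stay available). *If $Z$ is free in $K(R)$, then $Z\subseteq F(x(Z))$. If moreover $Z$ has no $b$-condition, then $Z\subseteq F(c)$ for all $c\ge x(Z)$.*

*Proof.* Let $c$ be a stage as in the statement. Then $[Z]\subseteq D(c)$. Suppose that an event of $D(c)$ consumes an element of $Z$, and let $g$ be a causally minimal one. The cut of $([Z]\cup[g])\setminus\{g\}$ contains $Z$ and enables $g$.

The event $g$ is not an $a$-event. If $Z$ has a $b$-condition, then $c=x(Z)$, so all $b$-events of $D(c)$ lie in $[Z]$, and $g$ is not a $b$-event either. In both cases, $\mathit{pre}(g)\cap Z$ consists of system conditions. Thus $Z$ is blocked, a contradiction. ∎

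### 5.3 Finite Summaries of Slices

**Lemma 8** (Summaries). *There is a finite set $\mathcal Q$ of finite positions such that, for every slice $R$, there are $Q\in\mathcal Q$ and a finite prefix $P$ of $R$ with*
$$K(R)\to Q\rightsquigarrow K(P).$$

*Proof.* Let $X(c)$ be the union of all free sets $Z$ that have no $b$-condition and satisfy $x(Z)\le c$. These sets grow along the tree of stages, and $X(c)\subseteq F(c)$ by Lemma 7. A *zone* is a maximal connected set of stages on which $X$ is constant. The zones form a tree of height at most $N$. The *depth* of a stage is the depth of its zone in this tree.

We attach the following data to conditions, stages, and zones.

* The *name* of a condition $m$ consists of its label, its index from Lemma 6, and the depth of $x(m)$. Names are distinct within each co-set.
* The *profile* of a stage $c$ is the family of the sets of names of $\mathrm{cut}(D)$, for all $D$ with $x(D)=c$.
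* The *type* of a zone consists of the set of profiles of its stages and the set of types of its children.
* The *address* of a zone, and of its stages, is the sequence of types on the path from the root zone to it.
* The *color* of a condition $m$ consists of its name and the address and profile of $x(m)$.

Since the height is bounded, all these data range over finite sets that depend only on the game. Let $Q$ have the colors as vertices and the sets of colors of cuts as facets. Then $K(R)\to Q$, and there are only finitely many possibilities for $Q$.

Choose a representative zone for each address that occurs, starting at the root. Do this so that the parent of a representative is again a representative. This is possible because the type of a zone lists the types of its children. In each representative zone, choose one stage for each of its profiles. For a stage $c$, let $\hat c$ be the chosen stage with the address and profile of $c$.

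For each facet $q$, choose a configuration $D$ whose cut has the colors $q$, and put $c_q=x(D)$. As $\hat c_q$ has the same profile, there is a configuration $\hat D$ with $x(\hat D)=\hat c_q$ whose cut has the same names. Let $h_q:q\to\mathrm{cut}(\hat D)$ be the bijection that preserves names.

Let $Y\subseteq q\cap q'$ be such that $Z=h_q(Y)$ and $Z'=h_{q'}(Y)$ are free in $K(R)$. It suffices to find a co-set containing both $Z$ and $Z'$. The two maps then agree on $Y$, because they preserve names.

*Case 1: $Y$ has a $b$-vertex.* This vertex carries the address and profile of both $c_q$ and $c_{q'}$. Hence $x(Z)=\hat c_q=\hat c_{q'}=x(Z')$. By Lemma 7, both sets lie in $F(\hat c_q)$.

*Case 2: $Y$ has no $b$-vertex.* Let $y\in Y$ have the largest depth $j$. The address carried by $y$ is a prefix of the addresses of $c_q$ and $c_{q'}$. Its representative zone is therefore the zone of depth $j$ on the paths to both $\hat c_q$ and $\hat c_{q'}$. The stages $x(Z)\le\hat c_q$ and $x(Z')\le\hat c_{q'}$ have depth $j$, so both lie in this zone. Thus $Z$ and $Z'$ lie in the co-set $X(x(Z))=X(x(Z'))$.

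Finally, choose a finite prefix $P$ that contains the finitely many configurations $\hat D$, and a witnessing cut for each blocked subset of their cuts. Such a subset is free in $K(P)$ only if it is free in $K(R)$. Hence $Q\rightsquigarrow K(P)$. ∎

### 5.4 Decidability Result

Let $P$ be a finite slice, and let $\alpha=(t,Z)$ be an instance such that $Z$ is a co-set of $P$ with an $a$-condition. An *$\alpha$-extension* of $P$ is a slice $R$ of the following form. Its initial cut is obtained from $\mathrm{cut}([Z])$ by replacing $Z$ with fresh conditions labeled by an outcome of $t$. Its events are exactly:

1. the events of $P$ that occur in firing sequences from $\mathrm{cut}([Z])\setminus Z$, with their postconditions in $P$;
2. the instances $(t',Z')$ such that $Z'$ is a co-set of $R$ that has no $a$-condition and is not contained in $P$.

A *certificate* is a finite set of triples $(Q,P,h)$. In each triple, $Q$ is a finite position, $P$ is a finite slice, and $h$ is a weak homomorphism $Q\rightsquigarrow K(P)$. We require two properties.

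* The set contains the trivial triple with $Q=K(P)=K_0$.
* For each triple $(Q,P,h)$ and each $\alpha$ as above, there are an $\alpha$-extension $R$ of $P$ and a triple $(Q',P',h')$ in the set with $K(R)\to Q'$.

For fixed $P$, $\alpha$, and $Q'$, being an $\alpha$-extension with a homomorphism to $Q'$ is MSO-definable. By Lemma 6 and Fact 1, it is decidable whether a given finite set is a certificate.

**Lemma 9** (From certificates to strategies). *If a certificate exists, then the game has a winning strategy.*

*Proof.* We show by induction on $n$ that $K(P)$ is $n$-winning for every triple. By Lemma 5, the same then holds for $Q$. The case $n=0$ holds because facets are safe.

For the step, fix $P$. For each $\alpha$, take the extension $R$ provided by the certificate. By the induction hypothesis and Lemma 5, some rule $\varphi_\alpha$ witnesses that $K(R)$ is $n$-winning.

Every run from $K(P)$ begins with some $\alpha$, which lies in the history of all its moves. Call a move *early* if no move in its history other than $\alpha$ consumes an $a$-token, and *late* otherwise. Give $\alpha$ and the other early moves their outcomes in $R$. A late move is then a move over $K(R)$, and we give it the outcome chosen by $\varphi_\alpha$.

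A run of length at most $n+1$ can be reordered so that its early moves come first. They lead to a cut of $R$. The late moves form a $\varphi_\alpha$-run of length at most $n$ from this cut, so the final marking is safe. ∎

**Lemma 10** (From strategies to certificates). *If the game has a winning strategy $\sigma$, then a certificate exists.*

*Proof.* For each $a$-event $\beta$ of $\sigma$, let $R_\beta$ be the slice of everything that can be fired from $\mathrm{cut}([\beta])$ without further $a$-events. Lemma 8 gives $K(R_\beta)\to Q_\beta\rightsquigarrow K(P_\beta)$. For each of the finitely many positions that occur as some $Q_\beta$, keep one such triple. Add the trivial triple.

Consider a kept slice $P_\beta$ and an instance $\alpha$ as in the definition. Then $\alpha$ is an event of $\sigma$. Since $a$-events are never concurrent, $\beta<\alpha$. The outcomes chosen by $\sigma$ define an $\alpha$-extension $R$ of $P_\beta$, and every cut of $R$ is a cut of $R_\alpha$. Thus $K(R)\to Q_\alpha$, and $Q_\alpha$ occurs in a kept triple. For the trivial triple, the same argument applies to the first events of $\sigma$. ∎

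**Theorem 11** (Two environment players). *For Petri games with a bounded number of system players, at most two environment players, and bad markings, it is decidable whether the system players have a winning strategy. If they do, one can be computed event by event.*

*Proof.* Search in parallel for a certificate and for an $n$ such that $K_0$ is not $n$-winning. For each $n$, the latter is a finite check. By Lemmas 9 and 10, exactly one search succeeds.

To test whether a finite prefix extends to a winning strategy, give its conditions private labels and restrict its events to their chosen outcomes. The result is again a choice game with at most two environment tokens. We can therefore add the missing events in a fair order, each with an outcome that passes this test. ∎

## 6 Decidability in Petri Games with Few System Players

In this section, we use the choice game constructed in Lemma 2. The following result is due to Finkbeiner and Gölz [15]. We include a short proof that also covers markings without a system player.

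**Proposition 12.** *Bounded Petri games with at most one system player and bad markings are decidable.*

*Proof.* We claim that a winning strategy exists iff some set $U$ of safe markings contains $\{\iota\}$ and has the following property: each action enabled in a marking of $U$ has an outcome leading into $U$. The markings of a winning strategy form such a set.

Conversely, give each event $(t,Z)$ an outcome leading from $\mathrm{cut}([Z])$ into $U$. We show by induction that the cut of every finite configuration $D$ is in $U$. If some maximal event of $D$ produces no system token, it has only one outcome, and we apply the induction hypothesis to $D$ without it. Otherwise, a nonempty $D$ has only one maximal event, whose outcome leads into $U$. ∎

For the rest of the section, assume at most two system and at most three environment players.

### 6.1 Condensed Strategies

We consider only submarkings of markings that can be reached from $\{\iota\}$ with arbitrary outcomes, and discard actions that they never enable. The *weight* $\mathrm{wt}(M)$ is the largest size of a marking reachable from $M$ with arbitrary outcomes. It satisfies
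$$|M|\le\mathrm{wt}(M)\le5,\qquad \mathrm{wt}(M)+\mathrm{wt}(M')\le\mathrm{wt}(M+M'),$$
and it does not increase when an action fires. An action is *light* if its precondition has weight one, and *heavy* otherwise. A light action consumes one token and produces at most one.

We hide light actions inside labels, and we collapse repeated actions of weight two. A *bundle* is a nonempty set $A$ of labels, possibly also containing the symbol $\bot$, such that each light action consuming a label of $A$ has an outcome in $A$. Here $\bot$ stands for the empty outcome. A set of conditions labeled by bundles *covers* $M$ if $M$ is obtained by selecting one label other than $\bot$ from each bundle.

A *condensed strategy* is an occurrence net in which conditions are labeled by bundles, events are labeled by heavy actions, and some events are marked as *sealed*. It satisfies the following requirements.

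1. The initial cut covers $\{\iota\}$. Every cut has at most five conditions, and every selection from its bundles is safe after deleting $\bot$.
2. Let $t$ be heavy, and let $Z$ be a co-set that covers $\mathit{pre}(t)$ and is not the postcondition of a sealed event. The events labeled $t$ with precondition $Z$ form a *group*, and the postcondition of one of them covers an outcome of $t$. There are no other events.
3. A group is either one unsealed event, or a set of sealed events whose postconditions have size at most two and pairwise different labelings.
4. If a subset of the postcondition of a sealed event covers the precondition of a heavy action $t'$, then it is the whole postcondition. Moreover, the postcondition of some event in the same group covers an outcome of $t'$.

These requirements are MSO-definable. They also give a computable bound $\Delta\ge1$ on the number of events enabled at a cut.

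**Lemma 13** (From condensed strategies to strategies). *If a condensed strategy exists, then a winning strategy exists.*

*Proof.* We build a strategy together with a map $g$ that sends each of its conditions to a condensed condition whose bundle contains its label. The invariant is that $g$ maps each cut injectively into a cut, and that the conditions not hit contain $\bot$. By requirement 1, all cuts are then safe.

For a light instance, choose an outcome in the current bundle and keep the image. For a heavy instance $(t,Z)$, the set $g(Z)$ covers $\mathit{pre}(t)$. If $g(Z)$ is not the postcondition of a sealed event, take the event given by requirement 2. Otherwise, take the event of the same group given by requirement 4. Choose the outcome covered by the postcondition of this event, and map the new conditions there.

These choices depend only on $t$ and $Z$. The invariant is preserved along every firing sequence. In the last case, the sealed event is maximal in the corresponding condensed configuration, so it can be exchanged for the other event of its group. ∎

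**Lemma 14** (From strategies to condensed strategies). *If a winning strategy $\sigma$ exists, then there is a condensed strategy with a weight on co-sets and a set of* rigid *conditions such that:*

* **(W1)** *The weight is superadditive on disjoint parts of a cut, at least one on each condition, and at most five on each cut.*
* **(W2)** *The precondition of every event $e$ has weight at least two. If it has weight two, then $\mathit{post}(e)$ has weight at most two and contains the precondition of no event.*
* **(W3)** *A cut with five conditions has exactly two rigid conditions.*
* **(W4)** *The preconditions of two distinct events enabled at one cut never intersect in just a single rigid condition.*

*Proof.* The *light descendants* of a condition of $\sigma$ are the conditions reached from it by zero or more light events. Their labels form a bundle, to which we add $\bot$ if one of these events has an empty postcondition. Each condition $m$ of the condensed strategy will be a copy of a condition $f(m)$ of $\sigma$, labeled by the bundle of $f(m)$. We maintain that $f$ maps cuts bijectively onto cuts.

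To build the group for $t$ and $Z$, choose light descendants of $f(Z)$ labeled by $\mathit{pre}(t)$. Let $\hat e$ be the event of $\sigma$ with action $t$ that consumes them.

* If $\mathrm{wt}(\mathit{pre}(t))\ge3$, create one unsealed event whose postcondition is a copy of $\mathit{post}(\hat e)$.
* If the weight is two, consider $\hat e$ and all heavy events in firing sequences that start from $\mathit{post}(\hat e)$ alone. For each labeling of their postconditions by bundles, create one sealed event with a copy of one such postcondition.

In the second case, each of these heavy events consumes all tokens then present in its firing sequence, by superadditivity. This gives the invariant and requirement 4. Every selection from the bundles of a cut is the marking of a cut of $\sigma$, which gives requirement 1.

Define weights through $f$. Then (W1) and (W2) hold by construction. Call $m$ rigid if $f(m)$ has weight one and all its light descendants are system conditions. A cut with five conditions has exactly two system conditions, and all its conditions have weight one. The count of system conditions stays two when one condition is replaced by a light descendant. This proves (W3).

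For (W4), suppose that two events share just the rigid condition $m$. Let $\hat e$ and $\hat e'$ be the events of $\sigma$ chosen for their groups. They are distinct, because each consumes a further condition. By determinism, the light descendants of $f(m)$ form a chain. Say $\hat e$ consumes $m_1$ and $\hat e'$ consumes $m_2\ge m_1$ on this chain. Move $f(m)$ to $m_1$, and move the other conditions involved to their chosen descendants. The resulting cut enables $\hat e$, and it enables either $\hat e'$ or a light event consuming $m_1$. It is therefore not safe, a contradiction. ∎

### 6.2 Agreement on a First Event

Fix the condensed strategy of Lemma 14. For a finite configuration $C$, let $\Gamma_k(C)$ be the graph of all finite configurations $D\supseteq C$ with $|D\setminus C|\ge k$. Two configurations are adjacent if they differ by one event.

**Lemma 15** (Agreement). *The configurations in a connected component of $\Gamma_7(C)$ have a common event that is enabled at $\mathrm{cut}(C)$.*

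*Proof.* By (W1) and (W2), each set $D\setminus C$ has at most two minimal events. Let $|D\setminus C|\ge3$. We say that $D$ has the *leader* $f$ over $C$ if $f$ is minimal in $D\setminus C$ and any other minimal event is also maximal. A leader is unique if it exists. If the minimal events change along an edge, then the added event is both minimal and maximal, and both ends have the same leader.

Call two concurrent events $e,f$ enabled at $\mathrm{cut}(C)$ *$k$-linked* if, for $C'=C\cup\{e,f\}$, there is a path in $\Gamma_k(C')$ from some $D$ in which $e$ is maximal to some $D'$ in which $f$ is maximal. For $k\ge1$, we have:

> (∗) Two leaders that occur in the same component of $\Gamma_{k+2}(C)$ are joined by a chain of $k$-linked pairs.

To see this, consider a path whose ends have different leaders $f$ and $e$, and whose inner vertices have no leader. The minimal events do not change along it, so they are $e$ and $f$. The path then witnesses that $e$ and $f$ are $k$-linked.

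We show in three steps that no 5-linked pair exists, over any $C$. Let $e,f,C',D,D'$ be as in the definition.

*Step 1: If $k\ge1$, both preconditions have weight two, and exactly one condition $z$ of $\mathrm{cut}(C)$ is in neither.* Let $Y$ be the set of remaining conditions. The minimal events of $D\setminus C'$ have their preconditions in $\mathit{post}(f)\cup Y$. This set has weight at most three, so there is exactly one such event $f'$. Likewise, $D'\setminus C'$ has a unique minimal event $e'$, with precondition in $\mathit{post}(e)\cup Y$.

One of $\mathit{pre}(e)$ and $\mathit{pre}(f)$ has weight two, so (W2) gives $Y\ne\emptyset$. By (W1), both have weight two and $Y=\{z\}$, with $z$ of weight one. By (W2), $\mathit{pre}(e')\cap\mathit{pre}(f')=\{z\}$ and $e'\ne f'$.

*Step 2: If $k\ge3$, then $z$ is not rigid, and $\mathrm{cut}(C')$ has five conditions.* The first claim follows from (W4). Over $C'$, the configurations $D$ and $D'$ have the leaders $f'$ and $e'$. By (∗), there is a chain $f'=g_0,g_1,\dots,g_r=e'$ of $(k-2)$-linked pairs. By Step 1, all their preconditions have weight two.

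Hence $\mathit{pre}(f')=\{z,u\}$ and $\mathit{pre}(e')=\{z,v\}$, where $u\in\mathit{post}(f)$ and $v\in\mathit{post}(e)$ have weight one. These two postconditions have weight at most two, so all conditions of $\mathrm{cut}(C')$ have weight one. A single condition thus has too little weight to be a precondition, and each $g_i$ consumes exactly two. Step 1 for $g_0,g_1$ shows that the cut has five conditions.

*Step 3: $k\ge5$ is impossible.* The pairs of the chain are now 3-linked. By Step 2 and (W3), each pair consumes both rigid conditions of $\mathrm{cut}(C')$.

Suppose that $u$ is rigid. Then the events $g_i$ consume the two rigid conditions alternately. By (W4), $\mathit{pre}(g_i)=\mathit{pre}(g_{i+2})$ for all $i$. So $\mathit{pre}(g_0)$ and $\mathit{pre}(g_r)$ are equal or disjoint, although they intersect in $\{z\}$. Thus $u$ is not rigid, and by symmetry neither is $v$.

It follows that $\mathit{post}(f)=\{u,u'\}$, $\mathit{post}(e)=\{v,v'\}$, and $\mathit{pre}(g_1)=\{u',v'\}$, where $u'$ and $v'$ are rigid. After $f'$, some further event $f''$ of $D$ is enabled. Its precondition lies in $\mathit{post}(f')\cup\{u'\}$, and it contains $u'$ by (W2). The event $g_1$ is still enabled and shares only $u'$ with $f''$. This contradicts (W4).

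By (∗), each component of $\Gamma_7(C)$ has at most one leader. If it has none, the minimal events are the same throughout the component. Otherwise, follow a path from any configuration to the first configuration with a leader. The minimal events do not change on the way, so every configuration of the component contains that leader. ∎

### 6.3 Decidability Result

**Theorem 16** (Two system and three environment players). *For Petri games with at most two system players, at most three environment players, and bad markings, it is decidable whether the system players have a winning strategy.*

*Proof.* We bound the tree-width of the condensed strategy of Lemma 14. The components of the graphs $\Gamma_n(\emptyset)$, for $n\ge0$, form a tree: the parent of a component at level $n+1$ is the component at level $n$ containing it. Assign each configuration of size $n$ to its component at level $n$. Adjacent configurations are assigned to adjacent tree nodes.

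By repeated use of Lemma 15, all configurations in a component at level $n$ contain a common configuration of size at least $n-6$. So at most $\Delta^6$ configurations are assigned to each tree node. Put their cuts, the events enabled there, and the postconditions of these events into its bag.

The configurations that enable an event $e$ are connected through $[e]\setminus\{e\}$. Those whose cuts contain a condition $m$ are connected through $[m]$, which is adjacent to $[e]\setminus\{e\}$ if $e$ produces $m$. Hence this is a tree decomposition, with bags of size at most $k=\Delta^6(5+6\Delta)$.

By Lemmas 13 and 14, the game has a winning strategy iff there is a condensed strategy of tree-width at most $k$. This is decidable by Fact 1. ∎

## 7 Undecidability in Petri Games with Bad Markings

We first show how to make the system players answer every question put to them. We then use their answers to encode Turing machines and tilings.

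### 7.1 Preventing Refusals

Our nets have a fixed set of players, each with its own places. An environment place is *resting*, *stopped*, or *waiting* for a specified system player. A system place is *choosing* or *traveling* to a specified environment player. Initially, nobody is waiting. There are four kinds of transitions.

* A resting player, on its own, starts waiting or stops. Stopping is always possible and keeps all stored information.
* In a *meeting*, two resting players synchronize and become resting or choosing.
* In a *visit*, a traveling player synchronizes with its destination, which must be waiting for it. The destination becomes resting, and the visitor stays a system player. Two places are the precondition of at most one visit.
* In a *choice*, a choosing player, on its own, becomes traveling or resting. Every choosing place has at least one choice.

**Lemma 17** (No refusals). *In such a net, the deadlock-avoiding strategies are exactly those that allow all visits and make one choice at each choosing condition.*

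*Proof.* Strategies of this form are deterministic and deadlock-avoiding. Conversely, determinism excludes two choices at one condition. Let $Z$ be the precondition of a missing visit, or a single choosing condition without a choice. In $\mathrm{cut}([Z])$, no player outside $Z$ is waiting, because a waiting condition is the only output of its event. Let the other choosing players choose where the strategy allows it, and then stop all resting players. The resulting cut enables no event, but its marking enables a transition. ∎

A marking is *halted* if all environment players have stopped and nobody is choosing. All bad markings below are halted.

### 7.2 Petri Game for Turing Machines

We write a machine configuration as $(U,q,V)$. Here $q$ is the state, and $U$ and $V$ are the two halves of a finite tape, both written toward the head. The machine has rules of the forms
$$(u,q,v\gamma)\vdash(u\delta,q',v)\qquad\text{and}\qquad(u\delta,q,v)\vdash(u,q',v\gamma),$$
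which apply to all words $u$ and $v$. It is undecidable whether a state $q_h$ is reachable from some configuration $(\square^m,q_0,\square^n)$, where $\square$ is the blank.

The game has two sides $i\in\{1,2\}$, one for each half of the tape. The resulting geometry is that of the lamplighter group, whose tilings are studied in [5]. Side $i$ has a system player $s_i$ and two environment players, which $s_i$ visits alternately.

An environment player that has not been in a meeting picks a tape letter when it starts waiting. The visit appends this letter to the *word* of $s_i$. The place of $s_i$ stores only the last letter and whether all letters were blank.

Two environment players from different sides may meet if both have been visited and neither has met before. Both store the pair of players that met. A visit to such a player is the final visit of $s_i$. The player $s_i$ then stores the pair, chooses a set $R_i$ of states, and makes no further visits.

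A halted marking in which both sets have been chosen is bad in the following cases.

* *The stored pairs differ*, and $R_1\ne R_2$, or $q_h\in R_1$, or both words are blank and $q_0\notin R_1$.
* *The stored pairs are equal*, the last letters of $s_1$ and $s_2$ are $\delta$ and $\gamma$, and a rule with these letters is violated. For a rule of the first form, this means $q\in R_2$ and $q'\notin R_1$. For the second form, it means $q\in R_1$ and $q'\notin R_2$.

**Lemma 18.** *The system players have a winning strategy iff $q_h$ is unreachable.*

*Proof.* The causal past of a choice determines, and is determined by, two words: the player's own word, and the prefix of the other word that was known at the meeting. By Lemma 17, a deadlock-avoiding strategy is thus a pair of functions $f_1(U,V)$ and $f_2(U,V)$.

Suppose that both system players make their final visits, with words $U=u\delta$ and $V=v\gamma$. Before any meeting, the final host of $s_1$ knows $u$, and the other environment player of side 1 knows $U$. The same holds for $v$ and $V$ on side 2. There are two cases.

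* If the two hosts met each other, the stored pairs are equal, $R_1=f_1(u\delta,v)$, and $R_2=f_2(u,v\gamma)$.
* Otherwise, the stored pairs differ, $R_1=f_1(U,V)$, and $R_2=f_2(U,V)$.

Both cases can occur for all words $U,V$ of length at least two.

If $q_h$ is unreachable, let both functions return the set of all $q$ such that $(U,q,V)$ is reachable. This strategy avoids all bad markings.

Conversely, let a winning strategy and a computation be given. Pad the tape with blanks so that both halves always have length at least two. On such words, the second case gives $f_1=f_2$, puts $q_0$ into the set for the initial tape, and excludes $q_h$ from every set. By the first case and induction, $q\in f_1(U,V)$ for every configuration $(U,q,V)$ of the computation. So the computation does not reach $q_h$. ∎

### 7.3 Petri Game for the Domino Problem

It is undecidable whether a finite set of Wang tiles tiles the plane, or equivalently, arbitrarily large squares [6]. We encode this problem with three environment players $1,2,3$ and three system players, the *messengers* $12$, $13$, and $23$. The construction combines the ping-pong communication of [2] with the bivalence argument of [17].

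Messenger $xy$ visits $x$ and $y$ alternately. We write $x_y$ for its visit to $x$. After each visit, it chooses a color from a finite set. By Lemma 17, a deadlock-avoiding strategy is a coloring of the visit events. An *execution* is a possible sequence of visits in which each visit is directly followed by a color choice of its messenger.

For every regular set $E$ of executions, we can make the system players lose exactly when their coloring admits an execution in $E$. To see this, take a trim automaton for $E$. A cycle that contains a letter of messenger $xy$ contains both $x_y$ and $y_x$. Any two messengers have a common destination. Hence the letters of every cycle form a connected subgraph of the dependence graph.

For automata with this property, the closure of the language under commuting independent letters is effectively regular (see [13]). By Zielonka's theorem [24], every regular language closed under these commutations is accepted by a computable deterministic asynchronous automaton. We let the six players carry the local states of such an automaton, with a total transition function. A halted marking is bad if its global state is accepting.

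We now single out a binary tree of configurations. The players have *roles* $(x,y,z)$ if messengers $xy$ and $xz$ travel to $x$ and messenger $yz$ travels to $y$. The initial roles are $(1,2,3)$. There are two steps:

* $S$ fires $x_y$ and leads to the roles $(y,x,z)$;
* $L$ fires $x_z\,y_z$ and leads to the roles $(z,x,y)$.

A word $w\in\{S,L\}^*$ defines a configuration $C_w$ of visits. For nonempty $w$, let $e(w)$ be the first visit of the last step. The events $e(vS)$ and $e(vL)$ are in conflict. Let $r_v(1),r_v(2),\dots$ be the visits $y_z,z_y,y_z,\dots$ fired directly after $C_v$, where $(x,y,z)$ are the roles after $v$.

**Lemma 19** (Shared events). *For all $v$ and all $k\ge0$,*
$$e(vSLS^k)=r_v(k+1)\qquad\text{and}\qquad e(vLLS^k)=r_v(k+2).$$
*The events $r_v(k)$, $e(S^k)$, and $e(LS^{k-1})$, for all $v$ and all $k\ge1$, are pairwise distinct.*

*Proof.* After $v$, the word $SLS^k$ fires $x_y\;y_z\,x_z\;z_y\,y_z\cdots$, and the word $LLS^k$ fires $x_z\,y_z\;z_y\,x_y\;y_z\,z_y\cdots$. The two visits to $x$ are independent of the visits of messenger $yz$. This gives the equations.

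We show by induction that $e(u)\le r_v(1)$ for each nonempty prefix $u$ of $v$. The visits $e(v)$ and $r_v(1)$ go to the same player, so $e(v)\le r_v(1)$. If $v$ is $S^k$ or $LS^k$, all events $e(u)$ belong to one messenger, and we are done.

Otherwise, $v=v_0XLS^k$ with $X\in\{S,L\}$. The equations and the induction hypothesis for $v_0$ give $e(u)\le e(v)$ for all $u\ne v_0X$. The event $e(v_0X)$ is the first of the two visits to $x$ in the sequences above. The event $r_v(1)$ uses one of the two messengers of these visits, so $e(v_0X)\le r_v(1)$ as well.

Now let $r_v(k)=r_{v'}(k')$. The past of this event is conflict-free, so one of the words, say $v$, is a prefix of the other. If it were a proper prefix, this past would contain $e(vS)$ or $e(vL)$, which the past of $r_v(k)$ does not. Hence $v=v'$, and so $k=k'$.

Finally, the pasts of $e(S^k)$, $e(LS^{k-1})$, and $r_\varepsilon(k)$ consist of $k$ visits of messenger $12$, $13$, and $23$, respectively. For nonempty $v$, the past of $r_v(k)$ involves at least two messengers. ∎

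The *side* of a nonempty word $w$ is the letter before its last $L$, or $S$ if there is no such letter. By Lemma 19, $w$ is determined by $e(w)$ and its side. Let a color consist of two pairs of tiles, one for each side. The pair $(\tau(w),\tau'(w))$ is read from the color of $e(w)$ at the side of $w$. Every assignment of pairs to the nonempty words arises from some coloring.

We identify $w$ with the binary word whose $j$-th bit is the parity of the number of letters $L$ among the first $j$ letters of $w$. Consecutive binary words of equal length have the form $p01^k$ and $p10^k$. Let $v$ correspond to $p$. In some order, these two words are $vS$ and $vL$ if $k=0$, and $vSLS^{k-1}$ and $vLLS^{k-1}$ otherwise. We impose two constraints.

* **(T1)** For nonempty $w$, the tile $\tau'(w)$ fits on top of $\tau(w)$, and $\tau(w0)=\tau'(w)$.
* **(T2)** Let $w=p01^k$ and $w'=p10^k$ have length at least two. If $p\in1^*$, then $\tau(w')$ fits to the right of $\tau(w)$. Otherwise, $\tau(w')=\tau(w)$.

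A finite automaton that reads the executions of the configurations $C_w$ can detect violations. Along $C_w$, it sees the pairs of all nonempty prefixes of $w$. This suffices for (T1). It also suffices for (T2) with $k=0$, where we use $\tau'(p)$ in place of $\tau(p0)$. For $k\ge1$, the automaton follows $vLLS^{k-1}$, whose pair is stored at $r_v(k+1)$. The pair of $vSLS^{k-1}$ is stored at $r_v(k)$, the preceding visit of the same messenger. We let $E$ be the set of executions on which a violation is detected.

**Lemma 20.** *The system players have a winning strategy iff the tiles tile the plane.*

*Proof.* A winning strategy exists iff (T1) and (T2) can be satisfied. Let $\mathrm{col}(w)$ be the number of leading ones of $w$. It satisfies $\mathrm{col}(w0)=\mathrm{col}(w)$. From $p01^k$ to $p10^k$, it increases by one if $p\in1^*$, and it is unchanged otherwise.

Given a tiling $T$, put $\tau(w)=T(\mathrm{col}(w),|w|)$ and $\tau'(w)=T(\mathrm{col}(w),|w|+1)$. This satisfies both constraints.

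Conversely, (T2) implies that, for $|w|\ge2$, the tile $\tau(w)$ depends only on $\mathrm{col}(w)$ and $|w|$. The two constraints then give a tiling of $\{(i,n)\mid 0\le i\le n,\ n\ge2\}$. This region contains arbitrarily large squares. ∎

### 7.4 Undecidability Results

**Theorem 21.** *The existence of a winning strategy is undecidable for Petri games with two system and four environment players, and for Petri games with three system and three environment players. This holds for bad markings and for bad places, even if the net is 1-bounded and no player is created, removed, or moved to the other side.*

*Proof.* For bad markings, this follows from Lemmas 18 and 20. For bad places, replace each bad marking by a transition that consumes it and moves every player to a new bad place of the same kind. The marking is halted, so it enables no other transition. A strategy that reaches it either fires the new transition or deadlocks. All other strategies are unaffected. ∎

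Theorems 11, 16, and 21 and Proposition 12 together give the classification. Here $\omega$ stands for a number of players that is bounded in each game but not fixed in advance.

**Theorem 22** (Classification). *Let $n_S,n_E\in\mathbb N\cup\{\omega\}$. For Petri games with at most $n_S$ system players, at most $n_E$ environment players, and bad markings, the existence of a winning strategy is decidable iff*
$$n_S\le1\quad\text{or}\quad n_E\le2\quad\text{or}\quad n_S+n_E\le5.$$
*The same holds for bad places.*

In particular, five players with fixed sides always give a decidable problem. This fails if they may change sides, as we prove in Appendix B.

**Theorem 23** (Five players). *For Petri games with five players in total that may change sides, the existence of a winning strategy is undecidable, for bad markings and for bad places.*

By Hannibal's result for four players [20], the number five is optimal.

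## 8 Conclusion

We have extended the decidability of Petri games with bad markings from one environment player to two, for any bounded number of system players. No extension to three is possible. Together with the case of two system and three environment players, and the matching undecidability results, this decides every combination of player numbers left open in [14].

Two questions remain for the new decidable cases: their exact complexity, and whether winning strategies can always be represented by finite nets.

## References

1. B. Adsul, N. Jain. Distributed games with a central decision maker. FSTTCS 2025.
2. H. Attiya, A. Bar-Noy, D. Dolev. Sharing memory robustly in message-passing systems. *J. ACM* 42(1), 1995.
3. N. Aubrun, S. Barbieri, E. Jeandel. About the domino problem for subshifts on groups. In *Sequences, Groups, and Number Theory*, Birkhäuser, 2018.
4. N. Aubrun, S. Barbieri, E. Moutot. The domino problem is undecidable on surface groups. MFCS 2019.
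5. L. Bartholdi, V. Salo. Simulations and the lamplighter group. arXiv:2010.14299.
6. R. Berger. The undecidability of the domino problem. *Mem. Amer. Math. Soc.* 66, 1966.
7. D. Berwanger, Ł. Kaiser, B. Puchala. A perfect-information construction for coordination in games. FSTTCS 2011.
8. R. Beutner, B. Finkbeiner, J. Hecking-Harbusch. Translating asynchronous games for distributed synthesis. CONCUR 2019.
9. B. Bollig, P. Bouyer-Decitre, M. Függer, D. Ghosh, T. Nowak, N. Sznajder. Distributed LTL synthesis under arbitrary message adversaries. arXiv:2611.04561, 2026.
10. J. Chalopin, V. Chepoi. 1-safe Petri nets and special cube complexes: equivalence and applications. *ACM Trans. Comput. Log.* 20(3), 2019.
11. B. Courcelle. The monadic second-order logic of graphs, II: Infinite graphs of bounded width. *Math. Systems Theory* 21, 1989.
12. M. W. Davis. *The Geometry and Topology of Coxeter Groups*. Princeton University Press, 2008.
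13. V. Diekert, G. Rozenberg (eds.). *The Book of Traces*. World Scientific, 1995.
14. B. Finkbeiner, M. Gieseking, J. Hecking-Harbusch, E.-R. Olderog. Global winning conditions in synthesis of distributed systems with causal memory. CSL 2022. Full version: arXiv:2107.09280.
15. B. Finkbeiner, P. Gölz. Synthesis in distributed environments. FSTTCS 2017.
16. B. Finkbeiner, E.-R. Olderog. Petri games: Synthesis of distributed systems with causal memory. *Inf. Comput.* 253, 2017.
17. M. J. Fischer, N. A. Lynch, M. S. Paterson. Impossibility of distributed consensus with one faulty process. *J. ACM* 32(2), 1985.
18. H. Gimbert. On the control of asynchronous automata. FSTTCS 2017.
19. H. Gimbert. Distributed asynchronous games with causal memory are undecidable. *Log. Methods Comput. Sci.* 18(3), 2022.
20. P. Hannibal. (Un)decidability bounds of the synthesis problem for Petri games. GandALF 2023. arXiv:2310.01000.
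21. P. Madhusudan, P. S. Thiagarajan, S. Yang. The MSO theory of connectedly communicating processes. FSTTCS 2005.
22. A. Muscholl, I. Walukiewicz. Distributed synthesis for acyclic architectures. FSTTCS 2014.
23. M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Trans. Amer. Math. Soc.* 141, 1969.
24. W. Zielonka. Notes on finite asynchronous automata. *RAIRO Theor. Inform. Appl.* 21(2), 1987.

## A Decidability in Petri Games with Two Environment Players

### A.1 Proof of Lemma 4

We must show that the concurrency graph on environment conditions is bipartite. An odd cycle would lie in a finite prefix, so it suffices to treat finite partial strategies. In this proof, "downward closed" and "minimal" for conditions refer to the causal order on environment conditions.

We prove a stronger claim by induction on the number of events: any downward closed set $B_0$ of pairwise non-concurrent environment conditions can be required to have tag $b$. Extend $B_0$ to a maximal such set $B$. Let $A$ be the set of minimal environment conditions outside $B$.

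*No two elements of $A$ are concurrent.* Suppose that $d,d'\in A$ are concurrent. By maximality of $B$, some $c\in B$ is concurrent with $d$. It is not concurrent with $d'$, because cuts have at most two environment conditions. It is not above $d'$, because $B$ is downward closed.

If $c$ is in conflict with $d'$, Lemma 3 gives an environment condition $c_0$ that is consumed by different events in $[c]$ and $[d']$. Then $c_0\in B$ and $c_0<d'$. The configuration $[d]$ is compatible with both $[c]$ and $[d']$, so it does not consume $c_0$. Hence $c_0$ is concurrent with $d$, and we replace $c$ by $c_0$.

In all cases, we have $c\in B$ that is concurrent with $d$ and satisfies $c<d'$. By symmetry, there is $c'\in B$ that is concurrent with $d'$ and satisfies $c'<d$. The conditions $c$ and $c'$ are neither concurrent nor in conflict, so by symmetry we may assume $c\le c'$. Then $c<d$, a contradiction.

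*The tagging.* Tag $A$ with $a$ and $B$ with $b$. Consider the causally minimal events $\alpha$ that consume an element of $A$. No two of them lie in one configuration, since they would consume concurrent elements of $A$. So each remaining environment condition lies above exactly one such $\alpha$.

Let $\sigma_\alpha$ be the partial strategy of everything that can be fired from $\mathrm{cut}([\alpha])$. Let $m$ be an environment condition of $\sigma_\alpha$ that is not above $\alpha$. Then $m$ is concurrent with the element $d\in A$ consumed by $\alpha$. It follows that $m\in B$, because an element of $A$ below or equal to $m$ would be concurrent with $d$.

Apply the induction hypothesis to each $\sigma_\alpha$ and its conditions in $B$. The resulting taggings agree where they overlap. Two concurrent environment conditions lie both in $A\cup B$ or both in one $\sigma_\alpha$, so their tags differ. ∎

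### A.2 Proof of Lemma 6

*Tree-width.* For a stage $c$, list the events $e$ with $x([e])=c$ as a finite or infinite sequence $e_1,e_2,\dots$ that respects causality. If $c$ has a parent $c^-$, these are the events of $D(c)\setminus D(c^-)$, and we put $w_0=F(c^-)$. For the root, let $w_0$ be the initial cut. Firing the sequence from $w_0$ gives co-sets $w_1,w_2,\dots$, each of size at most $N$.

Form a path of bags for $c$. Its first bag is $w_0\cup F(c)$, and its further bags are $w_{i-1}\cup\{e_i\}\cup w_i\cup F(c)$. Join the first bag of $c$ to the first bag of $c^-$.

Every event lies in exactly one bag, together with its pre- and postcondition. A condition $m$ occupies an interval of the path of $x(m)$. It occupies the whole path of every stage $c$ with $m\in F(c)$. In the path of any other stage $c\ne x(m)$, it occurs only if $m\in F(c^-)$, and then in an initial interval. So this is a tree decomposition with bags of size at most $3N+1$.

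*Indices.* For a stage $c$ other than the root, let $V(c)=\{x(m)\mid m\in\mathrm{cut}([c])\}$. This is a set of at most $N$ stages, all of them $\le c$. Starting at the root, give each stage a *stamp* in $\{0,\dots,N\}$ that differs from the stamps in $V(c)\setminus\{c\}$.

Let $m$ and $m'$ be concurrent with $x(m')<x(m)=c$. Then $[m']$ is compatible with $[c]$, the condition $m'$ is not consumed in $[c]$, and $[m']\setminus[c]$ contains no $b$-event. Therefore $x(m')$ is the largest stage $x(m'')$ with $m''\in\mathrm{cut}([c])$ and $m''\le m'$. Thus $x(m')\in V(c)$, and the two stages have different stamps.

The conditions $m$ with $x(m)=c$ are not in conflict with each other, because their pasts lie in $D(c)$. Their antichains are co-sets and have size at most $N$. By Dilworth's theorem, they can be partitioned into $N$ chains. The index of $m$ consists of the stamp of $x(m)$ and the number of its chain. The stages of concurrent conditions are comparable, so their indices differ. ∎

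## B Undecidability in Petri Games with Five Players

We prove Theorem 23. Let
$$W=\langle s_i\ (i\in\mathbb Z_5)\mid s_i^2,\ (s_is_{i+2})^2\rangle$$
be the reflection group of a right-angled hyperbolic pentagon. The *domino problem* on $W$ asks, for a finite set $A$ and relations $E_i\subseteq A^2$, whether some $\ell:W\to A$ satisfies $(\ell(g),\ell(gs_i))\in E_i$ for all $g$ and $i$.

The group $W$ contains the fundamental group of a closed orientable surface of genus at least two. The domino problem is undecidable on such groups [4], and hence on every finitely generated group containing one [3]. By translation and compactness, it suffices to ask for a labeling of $W\setminus\{1\}$.

The game has the form of Section 7.1, with five initially resting players $i\in\mathbb Z_5$. Meeting $i$ involves players $i$ and $i+1$. After it, player $i$ becomes a system player, chooses a color, and rests again. By Lemma 17, a deadlock-avoiding strategy is a coloring of the meeting events.

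Meetings $i$ and $j$ are independent iff $j=i\pm2$. A finite configuration of meetings is *reduced* if none of its linearizations has two equal adjacent letters. By Tits' solution of the word problem for Coxeter groups (see [12]), reduced configurations correspond bijectively to the elements of $W$. The edges of the Cayley graph correspond to the pairs $u,ui$ of reduced configurations.

Call a configuration *prime* if it has exactly one maximal event. We claim that every nonempty reduced configuration $u$ is prime or has the form $pi$ with $p$ prime. If $u$ is not prime, it has exactly two maximal events $e$ and $f$, say with letters $0$ and $2$. Suppose that neither $u\setminus\{e\}$ nor $u\setminus\{f\}$ is prime.

Then $u\setminus\{e\}$ has a maximal event $e^-\ne f$. Its letter is independent of $2$, and it differs from $0$ because $u$ is reduced. So its letter is $4$. Likewise, $u\setminus\{f\}$ has a maximal event $f^-$ with letter $3$. The events $e^-$ and $f^-$ share a player and are therefore causally related. This contradicts the maximality of one of them.

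Let a color be a function from $\{\ast\}\cup\mathbb Z_5$ to $A$. If $u$ is prime, read $\ell(u)$ from entry $\ast$ of the color of its maximal event. Otherwise, write $u=pi$ with $p$ prime and $i\in\{0,\dots,4\}$ least, and read $\ell(u)$ from entry $i$ of the color of the maximal event of $p$. Different configurations use different entries. Hence every labeling of $W\setminus\{1\}$ arises from a coloring.

Consider the colored reduced configurations $ui$, with $u$ nonempty, in which $(\ell(u),\ell(ui))\notin E_i$ or $(\ell(ui),\ell(u))\notin E_i$. Both labels are stored inside $ui$, and the property is MSO-definable in terms of the causal order. The linearizations of these configurations therefore form a regular language closed under commutation. As in Section 7.3, Zielonka's theorem turns this language into a set of halted bad markings.

The system players win iff the instance of the domino problem has a solution. Bad places are obtained as in Theorem 21. ∎
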